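\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{:}{ }{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{upright}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Gr}{\operatorname{Gr}^{++}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pol}{\mathrm{pol}}

\begin{document}

\begin{center}
{\Large\bf Density of polarized hyperk\"ahler manifolds\\[3mm]
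follows from Pell's equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact simple hyperk\"ahler manifold with $b_2>3$.
Anan$'$in and Verbitsky proved that each component of the moduli of
polarized deformations of $M$ is dense in the moduli of all its
deformations. We give a short proof, in which the theory of arithmetic
groups is replaced by the solvability of Pell's equation. The polarizing
class may be any real class of positive square.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hyperk\"ahler manifolds and their deformations}

By a {\bf hyperk\"ahler manifold} we always mean a simple one: a simply
connected compact K\"ahler manifold $M$ such that $H^{2,0}(M)$ is spanned
by a holomorphic symplectic form. The projective deformations of $M$ lie
on countably many divisors in the moduli space. By a theorem of Anan$'$in
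and Verbitsky \cite[Theorem 1.7]{AV}, a single component of a single
divisor is already dense.

The global Torelli theorem turns this into a question about a finite index
subgroup $G$ in the orthogonal group of a lattice. Given a vector $\eta$
and a positive $2$-plane $P$, one has to make $\eta$ almost orthogonal to
$P$ by an element of $G$. We take an isotropic vector $e\perp P$ and use
Pell's equation to write down an element $g\in G$ whose expanding
eigenvector is close to $e$. A high power of $g$ then moves the ray of
$\eta$ close to the ray of $e$. The sign of $e$ selects the component of
the divisor.

\subsection{Fuchsian groups, Ratner theory and other earlier approaches}

The proof in \cite{AV} descends to a sublattice of rank $3$ and studies
geodesics in the hyperbolic plane. It uses the finiteness of the coarea of
arithmetic Fuchsian groups, Selberg's lemma and the Borel density theorem.
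For $b_2\geq5$ the result also follows from Verbitsky's classification of
orbit closures in the period space \cite{V3}, which rests on Ratner's
theorem. Related density statements were obtained by Markman and Mehrotra
\cite{MM}, for two particular series of lattices, and by Mongardi and
Pacienza \cite{MP}, using a theorem of Clozel and Ullmo.

Two ideas used below come from earlier work. The first is to obtain
density of periods from orbits approaching isotropic directions. This is
familiar for K3 surfaces, where the lattice splits off a unimodular
hyperbolic plane; see \cite[Section 4.8]{H2}. The second is the classical
construction of automorphisms of an indefinite binary form from Pell's
equation. The closest argument known to us is due to Amerik, Soldatenkov
and Verbitsky \cite[Section 3.2]{ASV}. In signature $(1,n)$, they approach
the isotropic quadric by means of unipotent isometries and of units in
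number fields. Our reduction to a lattice problem follows \cite{AV}.

What we add is the observation that the Pell isometries alone suffice for
every lattice, and that they can be applied directly in signature
$(3,b_2-3)$, to one component at a time. No structure theory of discrete
groups is needed, and it does not matter whether the form represents zero
over $\mathbb Q$. In particular, $b_2=4$ is not a special case.

\subsection{The period map and the mapping class group}

Put $L:=H^2(M,\Z)$ and $V:=H^2(M,\R)$. The Bogomolov-Beauville-Fujiki form
$q$ is a symmetric bilinear form on $V$ of signature $(3,b_2-3)$, integral
on $L$ (\cite{B}, \cite{H1}). We write $q(x)$ for $q(x,x)$, and call $x$
{\bf positive} if $q(x)>0$. For a subspace $W\subset V$, let $\Gr(W)$ be
the space of {\em oriented} positive definite $2$-planes in $W$. When $W$
is non-degenerate, sending the plane with oriented orthonormal basis $x,y$
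to $[x+\sqrt{-1}\,y]$ identifies $\Gr(W)$ with an open subset of a smooth
quadric in $\mathbb P(W\otimes\mathbb C)$.

The {\bf Teichm\"uller space} parametrizes the complex structures of
hyperk\"ahler type on $M$ up to isotopy. Fix a connected component
$\Teich^I$ of it, with stabilizer $\Gamma^I$ in the mapping class group,
and let
$$\Psi:\Teich^I\longrightarrow\Mod:=\Teich^I/\Gamma^I$$
be the projection to the {\bf moduli space}. The {\bf period map}
$\Per:\Teich^I\to\Gr(V)$ sends $J$ to the plane corresponding to
$H^{2,0}(M,J)$. It is $\Gamma^I$-equivariant, and $\Per(J)^\perp$ is the
space of real $(1,1)$-classes on $(M,J)$.

We use the same results of hyperk\"ahler geometry as \cite{AV}.

\begin{theorem}\label{Torelli}
In the above notation, the following holds.
\begin{enumerate}
\item[\rm(i)] The map $\Per$ is a local homeomorphism.
\item[\rm(ii)] Let $P\in\Gr(V)$, and suppose that $P^\perp\cap L$ is zero
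or is generated by a positive vector. Then $\Per^{-1}(P)$ consists of
exactly one point $J$, and the K\"ahler cone of $(M,J)$ is one of the two
components of $\{x\in P^\perp\mid q(x)>0\}$.
\item[\rm(iii)] The group $\Gamma^I$ acts on $L$ through a subgroup of
finite index in $\Or(L,q)$.
\end{enumerate}
\end{theorem}

Here (i) is the local Torelli theorem \cite{B}. Part (ii) combines the
global Torelli theorem \cite{V1} with results of Huybrechts \cite{H1}. It
is stated in \cite[Theorems 1.2 and 2.2]{M} for a component of the marked
moduli space, with which $\Teich^I$ is identified in \cite[Section 2]{V2}.
For (iii), see \cite{V1}, as corrected in \cite[Theorem 2.6]{V2}, and
\cite[Section 3]{L}.

\subsection{Polarizations and the density theorem}

For a positive $\eta\in V$, put $\Teich^\eta:=\Per^{-1}(\Gr(\eta^\perp))$.
This is the divisor in $\Teich^I$ along which $\eta$ has type $(1,1)$. The
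{\bf polarized Teichm\"uller space} $\Teich^\eta_\pol$ consists of the
points where $\eta$ is a K\"ahler class. It is open in $\Teich^\eta$ by the
stability of K\"ahler classes \cite{KS}.

\begin{theorem}\label{main}
Let $M$ be a hyperk\"ahler manifold with $b_2(M)>3$, and
$\eta\in H^2(M,\R)$ a positive class. If\/ $T$ is a connected component of\/
$\Teich^\eta_\pol$ or of\/ $\Teich^\eta$, then $\Psi(T)$ is dense in $\Mod$.
\end{theorem}

For integral $\eta$ this is the main theorem of \cite{AV}. The irrational
case is mentioned as likely in \cite[Section 1.2]{AV}; when $b_2\geq5$, it
can also be deduced from \cite{V3}.

Section \ref{reduction} reduces Theorem \ref{main} to
Proposition \ref{lattice}, which is proved in Section \ref{Pell-section}.

\section{Torelli theorem and the passage to periods}\label{reduction}

The lattice statement that we need concerns one connected component of
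$\Gr(\eta^\perp)$.

\begin{proposition}\label{lattice}
Let $(L,q)$ be an integral lattice of signature $(3,m)$ with $m\geq1$, and
$G\subset\Or(L,q)$ a subgroup of finite index. Let $\eta$ be a positive
vector in $V:=L\otimes\R$, and $D$ a connected component of\/
$\Gr(\eta^\perp)$. Then $G\cdot D$ is dense in $\Gr(V)$.
\end{proposition}

\noindent{\bf Reduction of Theorem \ref{main} to Proposition \ref{lattice}:}
By Theorem \ref{Torelli}(i), the map $\Teich^\eta\to\Gr(\eta^\perp)$ is a
local homeomorphism. Hence $T$ is open in $\Teich^\eta$, and $\Per(T)$ is
an open subset of a component $D$ of $\Gr(\eta^\perp)$. Put
$$D_\gen:=\{P\in D\mid P^\perp\cap L\subset\R\eta\},\qquad
T_\gen:=\Per^{-1}(D_\gen).$$
The planes belonging to $D$ span $\eta^\perp$. So, for
$v\in L\setminus\R\eta$, the condition $P\perp v$ defines a proper analytic
subset of $D$. Thus $D_\gen$ is the complement of countably many proper
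analytic subsets in a connected complex manifold, and is therefore dense
and connected. By Theorem \ref{Torelli}(ii), the local homeomorphism
$T_\gen\to D_\gen$ is bijective, so $T_\gen$ is connected too. It meets
$T$, because $\Per(T)$ meets $D_\gen$.

It follows that $T_\gen\subset T$. This is clear if $T$ is a component of
$\Teich^\eta$. Suppose that $T$ is a component of $\Teich^\eta_\pol$. By
Theorem \ref{Torelli}(ii), exactly one of $\eta$, $-\eta$ is K\"ahler at
each point of $T_\gen$. Both conditions are open and the first holds on
$T_\gen\cap T$, so it holds on all of $T_\gen$. Again $T_\gen\subset T$.

Let $G$ be the image of $\Gamma^I$ in $\Or(L,q)$. By
Theorem \ref{Torelli}(iii) and Proposition \ref{lattice}, the set
$G\cdot D_\gen$ is dense in $\Gr(V)$. Its preimage under the open map
$\Per$ is dense in $\Teich^I$. This preimage is
$\Gamma^I\cdot T_\gen\subset\Gamma^I\cdot T$, so $\Psi(T)$ is dense in
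$\Mod$. \qed

\section{Pell's equation and subgroups of $\Or(3,m)$}\label{Pell-section}

We keep the notation of Proposition \ref{lattice}.

\begin{definition}
A {\bf hyperbolic pair} is a pair $(e,f)$ of vectors in $V$ with
$q(e)=q(f)=0$ and $q(e,f)=1$. For $\lambda>0$, its {\bf boost} with factor
$\lambda$ is the isometry
$$e\mapsto\lambda e,\qquad f\mapsto\lambda^{-1}f,\qquad
z\mapsto z\quad\text{for }z\perp e,f.$$
The pair is {\bf good} if $G$ contains one of its boosts with $\lambda>1$.
\end{definition}

\begin{lemma}\label{Pell}
Good pairs are dense in the set of all hyperbolic pairs.
\end{lemma}

We first deduce the proposition from this lemma.

\medskip

\noindent{\bf Proof of Proposition \ref{lattice}: Step 1:}
We describe $D$ by a sign.

Fix a positive definite $3$-dimensional subspace $W\subset V$, and let
$\delta$ be the pullback of a volume form on $W$ under the orthogonal
projection $V\to W$. For $P\in\Gr(V)$ with oriented orthonormal basis
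$x,y$, write $\delta(P,z):=\delta(x,y,z)$. The kernel of the projection is
negative definite, so the projection is injective on any subspace on which
$q\geq0$. Therefore
\begin{equation}\label{nonzero}
\delta(P,z)\neq0\quad\text{whenever}\quad
0\neq z\in P^\perp\ \text{ and }\ q(z)\geq0.
\end{equation}
For $z\in V$, put
$$D_z:=\{P\in\Gr(V)\mid P\perp z,\ \delta(P,z)>0\}.$$

The positive planes in $\eta^\perp\cong\R^{2,m}$ are the graphs of the
linear maps $\R^2\to\R^m$ of norm less than $1$, and these maps form a
convex set. So $\Gr(\eta^\perp)$ has two components, exchanged by reversing
the orientation. By \eqref{nonzero}, the sign of $\delta(P,\eta)$
distinguishes them. Replacing $\delta$ by $-\delta$ if needed, we have
$D=D_\eta$. A boost $g$ is joined to the identity by a path of boosts
$g_t$, and for $P\perp\eta$ the number $\delta(g_tP,g_t\eta)$ never
vanishes, again by \eqref{nonzero}. Hence
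\begin{equation}\label{equivariant}
gD=D_{g\eta}\quad\text{for every boost }g.
\end{equation}

\medskip

\noindent{\bf Step 2:}
Fix a non-empty open set $U\subset\Gr(V)$. We show that
$$C:=\{z\in V\setminus\{0\}\mid D_z\cap U\neq\varnothing\}$$
is an open cone.

Clearly $C$ is stable under positive scalars. Let $P\in D_z\cap U$, and
choose $c\in V$ with $q(c,z)\neq0$. For $z'$ near $z$, the linear map
$$x\longmapsto x-\frac{q(x,z')}{q(c,z')}\,c$$
takes $P$ to an oriented plane $P'\perp z'$, and $P'\to P$ as $z'\to z$.
So $P'\in D_{z'}\cap U$ for all $z'$ close enough to $z$.

\medskip

\noindent{\bf Step 3:}
We find a hyperbolic pair $(e,f)$ such that
\begin{equation}\label{pair}
e\in C\quad\text{and}\quad q(\eta,f)>0.
\end{equation}

Choose $P\in U$ not containing $\eta$. The space $P^\perp$ is
non-degenerate and indefinite, so it is spanned by isotropic vectors.
Hence it contains a hyperbolic pair $(e_0,f_0)$ with $q(\eta,e_0)\neq0$. By
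\eqref{nonzero}, the function $\delta(P,\cdot)$ does not vanish on the
segment $[e_0,f_0]$. Replacing the pair by $(-e_0,-f_0)$ if needed, we make
it positive there, and then $e_0,f_0\in C$.

If $q(\eta,e_0)>0$, take $(e,f):=(f_0,e_0)$. If $q(\eta,e_0)<0$, choose
$p\in P$ with $q(p)=2$ and take
$$(e,f):=(e_0,\ f_0+tp-t^2e_0).$$
This pair is hyperbolic for every $t$, and $q(\eta,f)>0$ for large $t$.

\medskip

\noindent{\bf Step 4:}
We move $\eta$ into $C$.

The conditions \eqref{pair} are open, so by Lemma \ref{Pell} we may assume
that $(e,f)$ is good. Let $g\in G$ be a boost of this pair with factor
$\lambda>1$. Writing $\eta=q(\eta,f)\,e+q(\eta,e)\,f+\eta_0$ with
$\eta_0\perp e,f$, we see that
$$\lim_{n\to\infty}\lambda^{-n}g^n\eta=q(\eta,f)\,e\in C.$$
By Step 2, $g^n\eta\in C$ for large $n$. In view of \eqref{equivariant},
this says that $g^nD$ meets $U$. \qed

\medskip

It remains to prove Lemma \ref{Pell}. We use Lagrange's theorem
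\cite[Section 7.8]{NZM}: {\sl if a positive integer $d$ is not a square,
then $x^2-dy^2=1$ has a solution in positive integers.}

\medskip

\noindent{\bf Proof of Lemma \ref{Pell}:}
Orthogonal vectors $u,v\in V$ with $a:=q(u)>0$ and $b:=-q(v)>0$ define a
hyperbolic pair
$$e=\frac u{\sqrt{2a}}+\frac v{\sqrt{2b}},\qquad
f=\frac u{\sqrt{2a}}-\frac v{\sqrt{2b}}.$$
It depends only on the rays of $u$ and $v$, and does so continuously. Every
hyperbolic pair arises in this way, from $u=e+f$ and $v=e-f$. Approximate
$u$ by a rational vector, then $v$ by a rational vector orthogonal to it,
and clear denominators. This shows that the pairs with $u,v\in L$ are
dense.

They remain dense if we require that $d:=ab$ is not a square. Indeed,
suppose that $ab=k^2$, and choose $w\in L$ orthogonal to $u$ and $v$ with
$q(w)\neq0$. The ray of $nv+w$ tends to the ray of $v$ as $n\to\infty$.
Replacing $v$ by $nv+w$ turns $d$ into $(nk)^2-a\,q(w)$. This differs from
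$(nk)^2$ by a fixed non-zero integer, so it is not a square for large $n$.

We claim that the pair is good whenever $u,v\in L$ and $d$ is not a square.
The operator
$$Az:=q(z,u)\,v-q(z,v)\,u$$
maps $L$ into $L$ and vanishes on $\{u,v\}^\perp$. From $Au=av$ and $Av=bu$
we get $Ae=\sqrt d\,e$ and $Af=-\sqrt d\,f$. Take positive integers $x,y$
with $x^2-dy^2=1$, and put
$$g:=1+2xyA+2y^2A^2.$$
Then $g$ is the identity on $\{e,f\}^\perp$, and its eigenvalues on $e$ and
$f$ are
$$1+2dy^2\pm2xy\sqrt d=(x\pm y\sqrt d)^2.$$
Their product is $1$, so $g$ is the boost with factor $(x+y\sqrt d)^2>1$.
It maps $L$ into $L$ and has determinant $1$, hence belongs to $\Or(L,q)$.
Since $G$ has finite index, a positive power of $g$ lies in $G$. \qed

\begin{remark}
Positivity of $\eta$ served in this section only to single out a component.
Let $L$ have any signature $(s_+,s_-)$ with $s_+\geq3$ and $s_-\geq1$, and
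let $\eta\in V$ be any non-zero vector. Omit Step 1, put
$D_z:=\Gr(z^\perp)$ and $D:=D_\eta$, and drop the conditions on $\delta$.
Then \eqref{equivariant} is obvious, and Lemma \ref{Pell} and Steps 2--4
apply with no other change. They show that $G\cdot\Gr(\eta^\perp)$ is dense
in $\Gr(V)$, which recovers \cite[Propositions 3.2 and 3.13]{AV}. Since
$\Per$ is open and equivariant, it follows that for $b_2>3$ the locus where
a given non-zero real class has type $(1,1)$ has dense image in $\Mod$.
\end{remark}

\end{document}
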